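\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\ell_\infty^+}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\id}{id}

\title{An exact small-gain theorem for infinite networks}
\author{Claude}
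\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small-gain theorems reduce the stability analysis of a large network to a condition on the gains that couple its parts. We determine this condition exactly for discrete-time networks of infinitely many subsystems. The gains may exceed the identity and may be aggregated by any monotone rule, and the subsystems need not be stable. The resulting theorem is necessary and sufficient for input-to-state stability (ISS) with respect to a closed set, exponential or not. Its gain condition cannot be weakened, and the number of steps over which the subsystems are observed cannot be bounded. The main tool is a construction of decay paths for general gain operators. It shows that a path of strict decay exists if and only if the operator has the monotone limit property. For bounded in-degree, this is equivalent to a one-step test on finite parts of the network. Finally, we show that uniform global asymptotic stability of the gain operator and the uniform small-gain condition do not suffice, even together and with a margin. This answers a question of Kawan in the negative.
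\end{abstract}

\noindent\textbf{Keywords:} infinite networks, input-to-state stability, small-gain theorem, paths of strict decay, finite-step Lyapunov functions

\section{Introduction}

A stability certificate for a road network, a platoon or a power grid is most useful if it does not depend on the number of agents. One way to obtain such certificates is to study an infinite network that contains the finite ones. Small-gain theory then asks for estimates on the individual subsystems, together with a condition on the gains appearing in these estimates.

Noroozi, Mironchenko and Wirth~\cite{NMW} proved a \emph{relaxed} small-gain theorem of this kind in discrete time. They attach a function $W_i$ to each subsystem and bound its value after $M$ steps by a maximum of terms $\gamma_{ij}(W_j)$ and an input term. If all gains $\gamma_{ij}$ lie below one function $\alpha<\id$, the network is ISS. Conversely, every \emph{exponentially} ISS network admits such estimates. The removal of the bound $\gamma_{ij}<\id$ is posed there as an open problem, and the converse leaves out all non-exponential behavior.

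This paper removes both restrictions. Our results are as follows.
\begin{itemize}
\item We allow an arbitrary monotone gain operator and a step number that depends on the state. We obtain a small-gain theorem with a Lyapunov construction (Theorem~\ref{thm:main}). Every ISS network satisfies its hypotheses, and its gain condition is the weakest possible one (Theorem~\ref{thm:nec}).
\item The state dependence is unavoidable. There is a smooth ISS network for which no bounded step number works, whatever functions $W_i$ and gains are chosen (Theorem~\ref{thm:rotation}). In particular, the converse theorem of~\cite{NMW} is false for general ISS networks.
\item We characterize the monotone operators that admit a path of strict decay, with no assumption of continuity or of algebraic structure (Theorems~\ref{thm:path} and~\ref{thm:strict}). For bounded in-degree we give an equivalent condition that involves one application of the operator (Theorem~\ref{thm:local} and Corollary~\ref{cor:local}).
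\item The previously known necessary conditions for such a path, described below, are not sufficient. This already happens for a globally Lipschitz sum-type operator of in-degree two (Theorem~\ref{thm:tower}).
\end{itemize}

\emph{Related literature:}
Relaxed small-gain theorems for finite networks are developed in~\cite{GW,NGGRW}. They use finite-step Lyapunov functions, which go back to~\cite{AP}. Decrease times that depend on the state have also been used before, for instance in~\cite{Kar}. For infinite networks in continuous time, gains below the identity are treated in~\cite{DP}, and the failure of the classical cyclic condition is shown in~\cite{DMSW}.

Two general theories for nonlinear gains have appeared since. The trajectory-based theorems of Mironchenko, Kawan and Gl\"uck~\cite{MKG} assume that the gain operator $\Gamma$ has the monotone limit property (MLIM). This property implies monotone bounded invertibility (MBI), which is equivalent to the uniform small-gain condition. The converse is proved there for linear operators and for finite networks. The Lyapunov-based theorems of~\cite{KMZ,KZ} assume instead that $\Gamma$ has a path of strict decay. Such paths were constructed for finite networks in~\cite{DRW,Ruf}, for max-type operators in~\cite{KMZ}, and for homogeneous subadditive operators in~\cite{MNKZ}. The general nonlinear case is stated as an open problem in~\cite{KMZ,KZ}.

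The closest work is that of Kawan~\cite{Kaw}, who gives complete characterizations for these three classes. For general operators he shows that a path forces some enlarged operator $(\id+\rho)\circ\Gamma$ to be uniformly globally asymptotically stable (UGAS) and to have a max-form of MBI. These two properties imply two uniform no-joint-increase conditions, and he leaves open whether the latter produce a path. Theorem~\ref{thm:tower} shows that they do not, and also that MLIM is strictly stronger than MBI. Theorem~\ref{thm:strict} shows that the gain conditions of the trajectory-based and the Lyapunov-based theory are the same.

Building paths from orbits of a monotone system is an idea found in~\cite{DRW,Ruf,DIRR,Kaw}. Maximal fixed points of gain operators and conditions on graph neighborhoods appear in~\cite{KZ,Kaw}. The new step in our construction is to concatenate finite orbits for decreasing input levels and to take their running minimum. This avoids any continuous selection of fixed points.

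\section{Preliminaries}

\subsection{Notation}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The classes $\K$, $\Kinf$ and $\KL$ of comparison functions have their usual meaning. We write $\lp$ for the cone of bounded nonnegative sequences, $|\cdot|_\infty$ for the supremum norm, and $\one=(1,1,\dots)$. Inequalities, suprema and infima in $\lp$ are componentwise, and scalar functions act componentwise. Powers of maps denote iterates. The index set $\N$ may be replaced by any countable set.

\subsection{System description}

We consider subsystems
\[
\Sigma_i:\quad x_i^+=f_i(x,u_i),\qquad x_i\in\R^{n_i},\ u_i\in\R^{p_i},\ i\in\N .
\]
The spaces $X$ and $U$ consist of the sequences $x=(x_i)$ and $u=(u_i)$ with finite supremum norm. The network $\Sigma$ is $x^+=f(x,u)$ with $f=(f_i)_{i\in\N}$. We assume throughout that it is \emph{well-posed}, that is, $f$ maps $X\times U$ into $X$. Inputs belong to the space $\UC$ of bounded sequences in $U$, with norm $\|\cdot\|_\infty$. The solution with initial state $\xi$ and input $u$ is $x(k,\xi,u)$.

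In~\cite{NMW} the $f_i$ are continuous and the interconnection graph is locally finite. Our positive results need neither property. Both examples in Section~\ref{sec:examples} have them.

We fix closed sets $\A_i\subset\R^{n_i}$ such that $\A:=X\cap\prod_i\A_i$ is nonempty. By~\cite[Section~2.3]{NMW}, the distance to $\A$ satisfies
\[
|x|_\A=\sup_{i\in\N}|x_i|_{\A_i},\qquad x\in X .
\]

\subsection{Gain operators}

\begin{definition}
A \emph{gain operator} is a map $G:\lp\times\R_+\to\lp$ that is nondecreasing in both arguments and satisfies, for some $\kappa_G\in\Kinf$,
\begin{equation}\label{eq:G}
w\one\le G(s,w)\le\kappa_G(\max\{|s|_\infty,w\})\one .
\end{equation}
We write $G_w:=G(\cdot,w)$. We call $G$ \emph{regular} if every $G_w$ is continuous, or if $G$ has the form $G(s,w)=\Gamma(s)+w\one$.
\end{definition}

The lower bound in~\eqref{eq:G} reflects the usual convention that all subsystems share one bound on their external gains.

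An \emph{internal gain operator} is a nondecreasing map $\Gamma:\lp\to\lp$ such that $|\Gamma(s)|_\infty$ is bounded by a $\Kinf$-function of $|s|_\infty$. It gives rise to the gain operators $\max\{\Gamma(s),w\one\}$ and $\Gamma(s)+w\one$. The standard examples are the \emph{max-type} operators $\Gamma_i(s)=\sup_j\gamma_{ij}(s_j)$ and the \emph{sum-type} operators $\Gamma_i(s)=\sum_j\gamma_{ij}(s_j)$.

\section{Input-to-State Stability}

\begin{definition}
The network $\Sigma$ is \emph{ISS with respect to $\A$} if there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that
\[
|x(k,\xi,u)|_\A\le\max\{\beta(|\xi|_\A,k),\gamma(\|u\|_\infty)\}
\qquad\text{for all }\xi\in X,\ u\in\UC,\ k\in\N_0 .
\]
\end{definition}

We obtain such estimates from the following standard principle.

\begin{lemma}\label{lem:KL}
Consider a family of sequences $a:\N_0\to\R_+$, each labeled by two numbers $r,w\ge0$. Let $\varphi\in\Kinf$ and suppose that
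\begin{enumerate}
\item[(a)] $a(k)\le\varphi(\max\{r,w\})$ for all $k$;
\item[(b)] for all $R,\ep>0$ there is $T$ such that $a(k)\le\varphi(\max\{\ep,w\})$ whenever $r\le R$ and $k\ge T$.
\end{enumerate}
Then there is $\beta\in\KL$ such that $a(k)\le\max\{\beta(r,k),\varphi(w)\}$ for all members of the family.
\end{lemma}

\begin{proof}
For $R\ge0$ and $t\in\R$, let $b(R,t)$ be the supremum of all values $a(k)>\varphi(w)$ with $r\le R$ and $k\ge t$, where $\sup\emptyset=0$. This function is nondecreasing in $R$ and nonincreasing in $t$. By (a) it is at most $\varphi(R)$, and by (b) it tends to zero as $t\to\infty$. Hence
\[
\beta(r,t):=re^{-t}+\int_1^2\!\!\int_{t-1}^{t}b(\lambda r,\tau)\,d\tau\,d\lambda
\]
is a $\KL$-function with $\beta\ge b$.
\end{proof}

Next we specify the admissible step numbers.

\begin{definition}\label{def:horizon}
A map $M:X\to\N$ is a \emph{horizon} for $\Sigma$ if it is bounded on every set $\{\xi: a\le|\xi|_\A\le b\}$ with $0<a\le b$, and if there is $\kappa\in\Kinf$ such that
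\begin{equation}\label{eq:transient}
|x(k,\xi,u)|_\A\le\kappa(\max\{|\xi|_\A,\|u\|_\infty\})
\qquad\text{for all }\xi\in X,\ u\in\UC,\ 0\le k\le M(\xi).
\end{equation}
The \emph{sampling times} of a solution $x(\cdot)$ are $t_0:=0$ and $t_{l+1}:=t_l+M(x(t_l))$.
\end{definition}

\begin{remark}
A constant $M$ is a horizon exactly when~\eqref{eq:transient} holds for $k=1$. This is the $\K$-boundedness of $f$ in~\cite{NMW}. It is not listed among the hypotheses of the small-gain theorem there, but the proof uses it and it cannot be omitted. For instance, the network $x_{2j-1}^+=0$, $x_{2j}^+=\min\{1,j|x_{2j-1}|\}$ reaches zero in two steps and is not stable.
\end{remark}

\begin{proposition}\label{prop:sampling}
Let $M$ be a horizon. Suppose that there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that every solution satisfies
\[
|x(t_l,\xi,u)|_\A\le\max\{\beta(|\xi|_\A,l),\gamma(\|u\|_\infty)\},\qquad l\in\N_0 .
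\]
Then $\Sigma$ is ISS with respect to $\A$.
\end{proposition}

\begin{proof}
Let $\psi\in\Kinf$ dominate $\id$, $\gamma$ and $\beta(\cdot,0)$. Applying~\eqref{eq:transient} between consecutive sampling times gives
\begin{equation}\label{eq:UGS}
|x(k,\xi,u)|_\A\le\kappa\circ\psi(\max\{|\xi|_\A,\|u\|_\infty\}),\qquad k\in\N_0 .
\end{equation}
Fix $R,\ep>0$, choose $L\in\N$ with $\beta(R,L)\le\ep$, and let $|\xi|_\A\le R$. Let $l^*\le L$ be the first index with $|x(t_{l^*})|_\A\le\max\{\ep,\gamma(\|u\|_\infty)\}$. For $l<l^*$ we have $\ep<|x(t_l)|_\A\le\beta(R,0)$. As $M$ is bounded on this set, $t_{l^*}$ is bounded by a number $T$ that depends only on $R$ and $\ep$. Applying~\eqref{eq:UGS} from time $t_{l^*}$ on, we obtain
\[
|x(k,\xi,u)|_\A\le\kappa\circ\psi\circ\psi(\max\{\ep,\|u\|_\infty\}),\qquad k\ge T .
\]
Now use Lemma~\ref{lem:KL} with $\varphi=\kappa\circ\psi\circ\psi$.
\end{proof}

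\section{ISS for Infinite Networks}

We impose the following estimates on the subsystems. They do not imply that any subsystem is stable in isolation.

\begin{assumption}\label{ass:W}
There are a horizon $M$, a gain operator $G$, functions $W_i:\R^{n_i}\to\R_+$ and $\ul\omega,\ol\omega,\gamma_u\in\Kinf$ such that, for all $i\in\N$, $\xi\in X$ and $u\in\UC$,
\begin{gather}
\ul\omega(|\xi_i|_{\A_i})\le W_i(\xi_i)\le\ol\omega(|\xi_i|_{\A_i}),\label{eq:sandwich}\\
W_i\big(x_i(M(\xi),\xi,u)\big)\le G_i\big(W(\xi),\gamma_u(\|u\|_\infty)\big),\label{eq:step}
\end{gather}
where $W(\xi):=(W_j(\xi_j))_{j\in\N}\in\lp$.
\end{assumption}

\begin{definition}
A gain operator $G$ satisfies the \emph{small-gain condition} with gain $\zeta\in\Kinf$ if
\begin{equation}\label{eq:SG}\tag{SG}
\text{for all $R,w>0$ there is $k\in\N$ with}\quad G_w^k(R\one)\le\zeta(w)\one .
\end{equation}
\end{definition}

By~\eqref{eq:G}, such a gain satisfies $\zeta\ge\id$. The theorem of~\cite{NMW} corresponds to a constant $M$ and to $G(s,w)=\max\{\alpha(|s|_\infty),w\}\one$ with $\alpha\in\Kinf$, $\alpha<\id$. This operator is regular and satisfies~\eqref{eq:SG} with $\zeta=\id$.

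\subsection{Decay paths}

\begin{definition}
A \emph{path} is a map $\sigma:\R_+\to\lp$ with the following properties.
\begin{enumerate}
\item[(P1)] Each $\sigma_i$ belongs to $\Kinf$, and there are $\ul\sigma,\ol\sigma\in\Kinf$ with $\ul\sigma\le\sigma_i\le\ol\sigma$ for all $i$.
\item[(P2)] For each compact interval $J\subset(0,\infty)$ there are $c,C>0$ such that $c(r'-r)\one\le\sigma(r')-\sigma(r)\le C(r'-r)\one$ for all $r\le r'$ in $J$.
\end{enumerate}
It is a \emph{decay path} for $G$, with input level $\chi\in\Kinf$, if
\begin{equation}\label{eq:decay}
G(\sigma(r),\chi(r))\le\sigma(r/2),\qquad r\ge0 .
\end{equation}
\end{definition}

Given (P1), property (P2) is equivalent to the same property for the inverses $\sigma_i^{-1}$, which is the form used in~\cite{KMZ,Kaw}. Regularity enters only through the next lemma, in which $G_w+\delta\one$ denotes the map $s\mapsto G_w(s)+\delta\one$.

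\begin{lemma}\label{lem:robust}
Let $G$ be regular and satisfy~\eqref{eq:SG}. For all $R,w>0$ and $\theta>1$ there are $k\in\N$ and $\delta>0$ with $(G_w+\delta\one)^k(R\one)\le\theta\zeta(w)\one$.
\end{lemma}

\begin{proof}
If $G_w$ is continuous, take $k$ from~\eqref{eq:SG} and use that $(G_w+\delta\one)^k(R\one)\to G_w^k(R\one)$ as $\delta\to0$. In the additive case $G_w+\delta\one=G_{w+\delta}$. Choose $\delta$ with $\zeta(w+\delta)\le\theta\zeta(w)$ and apply~\eqref{eq:SG} to $R$ and $w+\delta$.
\end{proof}

\begin{theorem}\label{thm:path}
For a gain operator $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ satisfies~\eqref{eq:SG}.
\item[(ii)] There are $\beta\in\KL$ and $\gamma\in\Kinf$ with $|G_w^k(s)|_\infty\le\max\{\beta(|s|_\infty,k),\gamma(w)\}$ for all $s\in\lp$, $w\ge0$ and $k\in\N_0$.
\end{enumerate}
If $G$ is regular, they are also equivalent to
\begin{enumerate}
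\item[(iii)] $G$ has a decay path.
\end{enumerate}
In that case, if $\zeta$ is a gain in~\eqref{eq:SG} and $q>1$ is arbitrary, the path can be chosen such that
\begin{equation}\label{eq:sharp}
\chi(r)\one\le\sigma(r)\le q\,\zeta(\chi(r))\one,\qquad r\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). Take $\zeta=\gamma$ and $k\in\N$ with $\beta(R,k)\le\gamma(w)$.

\smallskip
(i) $\Rightarrow$ (ii). Let $w>0$ and take $k$ from~\eqref{eq:SG} for $R=\zeta(w)$. By monotonicity, $G_w^{lk}(0)\le\zeta(w)\one$ for all $l$. The sequence $G_w^n(0)$ is nondecreasing, so the bound holds for all $n$. Since $w\one\le G_w(0)$, we get $G_w^n(w\one)\le\zeta(w)\one$. Together with $G(0,0)=0$, this yields
\begin{equation}\label{eq:GUGS}
|G_w^n(s)|_\infty\le\zeta(\max\{|s|_\infty,w\}),\qquad s\in\lp,\ w\ge0,\ n\in\N_0 .
\end{equation}
Fix $R,\ep>0$, and let $E$ be the finite set of numbers $2^j\ep\le2\max\{R,\ep\}$ with $j\in\N_0$. By~\eqref{eq:SG} and~\eqref{eq:GUGS}, there is $T$ such that $|G_v^n(R\one)|_\infty\le\zeta(\zeta(v))$ for all $v\in E$ and $n\ge T$. For $w\le R$ there is $v\in E$ with $w\le v\le2\max\{\ep,w\}$. For $w>R$ we use~\eqref{eq:GUGS} directly. Thus Lemma~\ref{lem:KL} applies with $\varphi(r)=\zeta(\zeta(2r))$.

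\smallskip
(iii) $\Rightarrow$ (i). Given $R,w>0$, let $r_0:=\chi^{-1}(w)$ and choose $k\in\N$ with $\ul\sigma(2^kr_0)\ge R$. Applying~\eqref{eq:decay} $k$ times gives $G_w^k(R\one)\le\sigma(r_0)$. So~\eqref{eq:SG} holds with gain $\ol\sigma\circ\chi^{-1}$.

\smallskip
(i) $\Rightarrow$ (iii). Let $\theta:=q^{1/3}$. For $m\in\Z$ put
\[
w_m:=\zeta^{-1}(\theta^{-m}),\qquad R_m:=\theta^{2-m}.
\]

\emph{Step 1: concatenation of finite orbits.}
Lemma~\ref{lem:robust} provides $k_m\in\N$ and $\delta_m>0$ with
\[
(G_{w_m}+\delta_m\one)^{k_m}(R_m\one)\le R_{m+1}\one .
\]
Define integers $\tau_m$, $m\in\Z$, by $\tau_0=0$ and $\tau_{m+1}=\tau_m+k_m$. For integers $n$ with $\tau_m\le n<\tau_{m+1}$ set
\[
y(n):=(G_{w_m}+\delta_m\one)^{n-\tau_m}(R_m\one),\qquad v(n):=w_m,\qquad d(n+1):=\delta_m .
\]
The sequence $v$ is nonincreasing, and $v(n)\to\infty$ as $n\to-\infty$. By construction and by~\eqref{eq:G},
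\begin{equation}\label{eq:super}
v(n)\one\le G(y(n),v(n))\le y(n+1)-d(n+1)\one,\qquad n\in\Z .
\end{equation}

\emph{Step 2: running minimum.}
For $t\in\frac12\Z$ define
\begin{equation}\label{eq:z}
z(t):=\inf_{n\in\Z,\ n\le t}\Big[\,y(n)-(1-2^{\,n-t})\,d(n)\one\,\Big].
\end{equation}
By~\eqref{eq:super}, the $n$th bracket is at least $v(n-1)\one$. Also $z(t)\le y(\lfloor t\rfloor)$. Hence the infimum in~\eqref{eq:z} is a minimum over the finitely many $n\le t$ with $v(n-1)\le|y(\lfloor t\rfloor)|_\infty$, and this set of indices is the same for all components. When $t$ increases by $\frac12$, each of these brackets decreases by a positive multiple of $\one$. So there is $e(t)>0$ with
\begin{equation}\label{eq:strictz}
z(t+\tfrac12)\le z(t)-e(t)\one .
\end{equation}
The same two bounds show that
\begin{equation}\label{eq:zbounds}
z(\tau_m)\le R_m\one,\qquad z(\tau_{m+1})\ge w_m\one .
\end{equation}
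Now let $n\le t$ be integers. Then $z(t)\le y(n)$ and $v(t)\le v(n)$, so~\eqref{eq:super} gives
\[
G(z(t),v(t))\le y(n+1)-d(n+1)\one .
\]
The right-hand side lies below the bracket with index $n+1$ in the definition of $z(t+\frac32)$, and every bracket in that definition arises in this way. Therefore
\begin{equation}\label{eq:zdecay}
G(z(t),v(t))\le z(t+\tfrac32),\qquad t\in\Z .
\end{equation}

\emph{Step 3: interpolation.}
Extend $z$ to $\R$, affinely between consecutive points of $\frac12\Z$. Let $\hat v$ be affine on each interval $[\tau_m,\tau_{m+1}]$, with $\hat v(\tau_m)=w_m$. Then $\hat v$ is a decreasing homeomorphism from $\R$ onto $(0,\infty)$, and $\hat v(t)\le v(\lfloor t\rfloor)$. For real $t$, the monotonicity of $z$ and~\eqref{eq:zdecay} give
\[
G(z(t),\hat v(t))\le G\big(z(\lfloor t\rfloor),v(\lfloor t\rfloor)\big)\le z(\lfloor t\rfloor+\tfrac32)\le z(t+\tfrac12).
\]
For $t\in[\tau_m,\tau_{m+1}]$, the bounds~\eqref{eq:zbounds} give
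\[
\hat v(t)\one\le w_m\one\le z(t)\le R_m\one=q\,\zeta(w_{m+1})\one\le q\,\zeta(\hat v(t))\one .
\]
Put $\sigma(r):=z(-\log_4r)$ and $\chi(r):=\hat v(-\log_4r)$ for $r>0$, and $\sigma(0):=0$, $\chi(0):=0$. The last two displays are~\eqref{eq:decay} and~\eqref{eq:sharp}. On a compact interval, $z$ has finitely many affine pieces. Their slopes are bounded, and by~\eqref{eq:strictz} they are negative and bounded away from zero, uniformly in the component. This proves (P2). Property (P1) follows from (P2) and~\eqref{eq:sharp}.
\end{proof}

\begin{remark}
By~\eqref{eq:sharp}, the gain $\ol\sigma\circ\chi^{-1}$ recovered from the path is $q\zeta$. So the construction loses only a factor arbitrarily close to one.

Some regularity is needed for (iii). Let $g(0)=0$ and $g(s)=2^n$ for $2^n<s\le2^{n+1}$, $n\in\Z$. The operator $G_i(s,w)=\max\{g(s_i),w\}$ satisfies~\eqref{eq:SG}. If it had a decay path with $\sigma_1(r_0)=1$, then letting $r\downarrow r_0$ in~\eqref{eq:decay} would give $\sigma_1(r_0/2)\ge1$, which is impossible.
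\end{remark}

\subsection{The small-gain theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:W} holds and that $G$ satisfies~\eqref{eq:SG}. Then $\Sigma$ is ISS with respect to $\A$.

If $G$ is regular, let $\sigma$ be a decay path for $G$ with input level $\chi$, and define
\[
V(\xi):=\sup_{i\in\N}\sigma_i^{-1}(W_i(\xi_i)).
\]
Then $V$ is a finite-step ISS Lyapunov function with horizon $M$. That is, for all $\xi\in X$ and $u\in\UC$,
\begin{gather}
\ol\sigma^{\,-1}\circ\ul\omega(|\xi|_\A)\le V(\xi)\le\ul\sigma^{-1}\circ\ol\omega(|\xi|_\A),\label{eq:Vbounds}\\
V\big(x(M(\xi),\xi,u)\big)\le\tfrac12\max\big\{V(\xi),\ \chi^{-1}\circ\gamma_u(\|u\|_\infty)\big\}.\label{eq:Vdecay}
\end{gather}
Moreover, $V$ is continuous if $W:X\to\lp$ is continuous.
\end{theorem}

\begin{proof}
Let $w:=\gamma_u(\|u\|_\infty)$. By~\eqref{eq:step} and monotonicity, $W(x(t_l,\xi,u))\le G_w^l(W(\xi))$ at all sampling times. Hence~\eqref{eq:sandwich} and Theorem~\ref{thm:path}(ii) give
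\[
\ul\omega\big(|x(t_l,\xi,u)|_\A\big)\le\max\big\{\beta(\ol\omega(|\xi|_\A),l),\gamma(w)\big\}.
\]
By Proposition~\ref{prop:sampling}, $\Sigma$ is ISS with respect to $\A$.

The bounds~\eqref{eq:Vbounds} follow from~\eqref{eq:sandwich} and (P1). Put $r:=\max\{V(\xi),\chi^{-1}(w)\}$. Then $W(\xi)\le\sigma(r)$ and $w\le\chi(r)$, so
\[
W\big(x(M(\xi),\xi,u)\big)\le G(\sigma(r),\chi(r))\le\sigma(r/2).
\]
This is~\eqref{eq:Vdecay}. By (P1) and (P2), the functions $\sigma_i^{-1}$ are uniformly equicontinuous on bounded intervals, which gives the last claim.
\end{proof}

The theorem is exact in two senses: it covers every ISS network, and no other gain operator could be admitted.

\begin{theorem}\label{thm:nec}
\begin{enumerate}
\item[(i)] If $\Sigma$ is ISS with respect to $\A$, then Assumption~\ref{ass:W} holds with $W_i=|\cdot|_{\A_i}$ and a regular gain operator that satisfies~\eqref{eq:SG}.
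\item[(ii)] If a gain operator $G$ violates~\eqref{eq:SG}, then there is a network of scalar subsystems that satisfies Assumption~\ref{ass:W} with this $G$ and with $M\equiv1$, but is not ISS.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\beta$ and $\gamma$ be the functions in the ISS estimate. Let $M(\xi)$ be the least $k\in\N$ with $\beta(|\xi|_\A,k)\le\frac12|\xi|_\A$. On the set $\{a\le|\xi|_\A\le b\}$ it is at most any $k\in\N$ with $\beta(b,k)\le a/2$. The ISS estimate implies~\eqref{eq:transient}. It also implies~\eqref{eq:step} with $\gamma_u=\gamma$ and $G(s,w)=\max\{\frac12|s|_\infty,w\}\one$.

(ii) Take $\A=\{0\}$ and
\begin{equation}\label{eq:comparison}
x_i^+=G_i\big((|x_j|)_{j\in\N},|u_i|\big).
\end{equation}
By~\eqref{eq:G}, this network is well-posed and $M\equiv1$ is a horizon. Assumption~\ref{ass:W} holds with $W_i=|\cdot|$ and $\gamma_u=\id$. The solution with $\xi=R\one$ and $u\equiv w\one$ is $G_w^k(R\one)$. So ISS would imply~\eqref{eq:SG}.
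\end{proof}

Part (i) is elementary once the horizon may vary. Theorem~\ref{thm:rotation} below shows that it must be allowed to vary.

\begin{remark}
Let $M$ be constant and $G$ regular. By~\eqref{eq:Vdecay}, the rescaled functions $\sigma_i^{-1}\circ W_i$ satisfy the estimates of~\cite{NMW} with all internal gains equal to $\frac12\id$. So the hypothesis $\gamma_{ij}\le\alpha<\id$ is a normal form. Theorem~\ref{thm:path} decides which gains can be brought into this form and constructs the rescaling.
\end{remark}

\begin{remark}
Let $G(s,w)=\max\{\Gamma(s),w\one\}$, where $\Gamma$ is of max-type with $\gamma_{ij}\in\K\cup\{0\}$. Put $g_0:=\id$, and let $g_k$ be the pointwise supremum of all compositions $\gamma_{i_0i_1}\circ\dots\circ\gamma_{i_{k-1}i_k}$. The gains commute with bounded suprema, so
\[
|G_w^k(R\one)|_\infty=\max\{g_k(R),g_0(w),\dots,g_{k-1}(w)\}.
\]
By Theorem~\ref{thm:path}, condition~\eqref{eq:SG} holds if and only if $g_k(r)\le\beta(r,k)$ for some $\beta\in\KL$. This is the exact replacement of the cyclic condition asked for in~\cite{NMW}. It is the stability condition of~\cite{KMZ} without the enlargement of the gains required there.
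\end{remark}

\subsection{Paths of strict decay}

Let $\Gamma$ be an internal gain operator. We recall three notions from~\cite{KMZ,MKG}.
\begin{itemize}
\item A \emph{path of strict decay} for $\Gamma$ is a path $\sigma$ such that, for some $\rho\in\Kinf$, we have $(\id+\rho)\circ\Gamma(\sigma(r))\le\sigma(r)$ for all $r\ge0$.
\item $\Gamma$ has the \emph{MBI property} if there is $\zeta\in\Kinf$ such that $s,b\in\lp$ and $s\le\Gamma(s)+b$ imply $|s|_\infty\le\zeta(|b|_\infty)$.
\item $\Gamma$ has the \emph{MLIM property} if there is $\zeta\in\Kinf$ such that, for each $b\in\lp$, every nonincreasing sequence in $\lp$ with $s(k+1)\le\Gamma(s(k))+b$ satisfies $\inf_k|s(k)|_\infty\le\zeta(|b|_\infty)$.
\end{itemize}

The next lemma is the Knaster--Tarski argument.

\begin{lemma}\label{lem:tarski}
Let $G$ be a gain operator and $\zeta\in\Kinf$. Suppose that
\begin{equation}\label{eq:sub}
s\in\lp,\quad w>0,\quad s\le G_w(s)\qquad\Longrightarrow\qquad s\le\zeta(w)\one .
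\end{equation}
Then each $G_w$, $w>0$, has a fixed point $p^w$ with $w\one\le p^w\le\zeta(w)\one$, and $p^w$ is nondecreasing in $w$. For $R\ge w$, the sequence $G_w^k(p^R)$ is nonincreasing and dominates $G_w^k(R\one)$.
\end{lemma}

\begin{proof}
Let $p^w$ be the supremum of the set of all $s\le G_w(s)$. This set contains $0$, is bounded by $\zeta(w)\one$, and grows with $w$. By monotonicity, $p^w\le G_w(p^w)$. Then $G_w(p^w)$ belongs to the set as well, so $G_w(p^w)=p^w$, and $p^w\ge w\one$ by~\eqref{eq:G}. For $R\ge w$ we have $G_w(p^R)\le G_R(p^R)=p^R$ and $R\one\le p^R$, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:strict}
For every internal gain operator $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ has a path of strict decay.
\item[(ii)] $G(s,w):=\Gamma(s)+w\one$ satisfies~\eqref{eq:SG}.
\item[(iii)] The system $s(k+1)=\Gamma(s(k))+b(k)$, with states and inputs in $\lp$, is ISS.
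\item[(iv)] $\Gamma$ has the MLIM property.
\end{enumerate}
\end{theorem}

\begin{proof}
By monotonicity, (iii) is statement (ii) of Theorem~\ref{thm:path} for $G$. So (ii) and (iii) are equivalent, and they imply (iv).

(iv) $\Rightarrow$ (ii). Constant sequences show that~\eqref{eq:sub} holds. For $R\ge w$, apply MLIM to the nonincreasing sequence $G_w^k(p^R)$ of Lemma~\ref{lem:tarski}. This gives~\eqref{eq:SG} with gain $2\zeta$. Smaller values of $R$ are covered by monotonicity.

(ii) $\Rightarrow$ (i). The operator $G$ is regular, so Theorem~\ref{thm:path} gives a path with $\Gamma(\sigma(r))+\chi(r)\one\le\sigma(r)$. Let $\rho:=\chi\circ\ol\sigma^{\,-1}$. Since $\Gamma(\sigma(r))\le\ol\sigma(r)\one$, we have $\rho(\Gamma(\sigma(r)))\le\chi(r)\one$, and (i) follows.

(i) $\Rightarrow$ (ii). The function $\eta:=\id-(\id+\rho)^{-1}=\rho\circ(\id+\rho)^{-1}$ belongs to $\Kinf$. With $\chi:=\frac12\eta\circ\ul\sigma$ we have $\Gamma(\sigma(r))\le\sigma(r)-2\chi(r)\one$. Given $R,w>0$, let $r_0:=\chi^{-1}(w)$ and choose $r_1>r_0$ with $\sigma(r_1)\ge R\one$. By (P2) there is $h>0$ such that
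\[
G_w(\sigma(r))\le\sigma(r)-w\one\le\sigma(\max\{r-h,r_0\}),\qquad r\in[r_0,r_1].
\]
Hence $G_w^k(R\one)\le\sigma(r_0)\le\ol\sigma(\chi^{-1}(w))\one$ for large $k$.
\end{proof}

Theorem~\ref{thm:strict} concerns the operator alone, so it also applies in continuous time. In the Lyapunov-based theorems of~\cite{KMZ,KZ}, the existence of a path may be replaced by any of (ii)--(iv).

For two large classes of operators the weaker MBI property is enough. They contain all max-type and sum-type operators whose gains are all concave or all convex.

\begin{proposition}\label{prop:convex}
Let $\Gamma$ be convex, or let $\Gamma(\lambda s)\le\lambda\Gamma(s)$ for all $\lambda\ge1$ and $s\in\lp$. Then $\Gamma$ has a path of strict decay if and only if it has the MBI property.
\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:strict}, since MLIM implies MBI. Conversely, MBI gives~\eqref{eq:sub} for $G(s,w)=\Gamma(s)+w\one$. Let $R>w>0$, and let $p^w$ and $p^R$ be as in Lemma~\ref{lem:tarski}.

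If $\Gamma$ is convex, put $v:=p^R-p^w$, so that $0\le v\le\zeta(R)\one$. For $c\in[0,1]$,
\[
G_w(p^w+cv)\le p^w+cv-c(R-w)\one\le p^w+c\Big(1-\frac{R-w}{\zeta(R)}\Big)v .
\]
In the other case we have, for all $c\ge0$,
\[
G_w\big((1+c)p^w\big)\le(1+c)p^w-cw\one\le p^w+c\Big(1-\frac{w}{\zeta(w)}\Big)p^w .
\]
Iterate, starting from $c=1$ and from $c=R/w$, respectively. In both cases $\limsup_k|G_w^k(R\one)|_\infty\le\zeta(w)$. So~\eqref{eq:SG} holds with gain $2\zeta$.
\end{proof}

\section{From Infinite to Finite Networks}

Condition~\eqref{eq:SG} involves iterates of $G$. For finite networks one prefers no-joint-increase conditions, which say that one application of the operator decreases some component. We show that~\eqref{eq:SG} has such a form, provided that the decreasing component is found in a finite window of controlled size.

\begin{definition}
A gain operator $G$ satisfies the \emph{local small-gain condition} with gain $\zeta\in\Kinf$ if the following holds. For all $R,w>0$ there are $N\in\N$, $\delta>0$ and sets $F_i\subset\N$ with at most $N$ elements such that, for all $i\in\N$ and $0\le s\le R\one$,
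\begin{equation}\label{eq:LSG}\tag{LSG}
s_i>\zeta(w)\quad\Longrightarrow\quad G_j(s,w)\le s_j-\delta\ \text{ for some }j\in F_i .
\end{equation}
\end{definition}

We say that $G$ has \emph{bounded in-degree} if there is $\Delta\in\N$ such that each $G_i(s,w)$ depends on $s$ only through the components in a set $J_i$ of at most $\Delta$ indices. In that case put $B_i(0):=\{i\}$ and $B_i(n+1):=B_i(n)\cup\bigcup_{j\in B_i(n)}J_j$. The set $B_i(n)$ has at most $(\Delta+1)^n$ elements.

\begin{theorem}\label{thm:local}
For every gain operator, \eqref{eq:LSG} implies~\eqref{eq:SG} with the same gain. Conversely, if $G$ is regular, has bounded in-degree and satisfies~\eqref{eq:SG}, then it satisfies~\eqref{eq:LSG} with windows $F_i=B_i(n)$, where $n$ depends only on $R$ and $w$.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:LSG}. Then~\eqref{eq:sub} holds. Let $R\ge w>0$ and $s(k):=G_w^k(p^R)$. By Lemma~\ref{lem:tarski}, this sequence is nonincreasing and bounded by $\zeta(R)\one$. Take $N$, $\delta$ and $F_i$ for the pair $(\zeta(R),w)$.

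Suppose that $s_i(k)>\zeta(w)$. Then the same inequality holds at all earlier times. So $\sum_{j\in F_i}s_j$ drops by at least $\delta$ in each of the first $k+1$ steps, and therefore $(k+1)\delta\le N\zeta(R)$. Consequently,
\[
G_w^k(R\one)\le s(k)\le\zeta(w)\one\qquad\text{for all }k\ge N\zeta(R)/\delta .
\]

For the converse, fix $R,w>0$ and put $y(l):=(G_w+\delta\one)^l(R\one)$. By Lemma~\ref{lem:robust}, we can choose $\delta>0$ and $n\in\N$ with $y(n)\le2\zeta(w)\one$. Suppose that $s\le R\one$ and $s_j<G_j(s,w)+\delta$ for all $j\in B_i(n)$. We claim that
\[
s_j\le y_j(l)\qquad\text{for all }j\in B_i(n-l),\quad l=0,\dots,n .
\]
This is clear for $l=0$. Suppose that it holds for some $l<n$, and let $j\in B_i(n-l-1)$. Then $J_j\subset B_i(n-l)$, so $s_j<G_j(y(l),w)+\delta=y_j(l+1)$. This proves the claim. For $l=n$ it gives $s_i\le2\zeta(w)$. Hence~\eqref{eq:LSG} holds with gain $2\zeta$.
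\end{proof}

\begin{corollary}\label{cor:local}
An internal gain operator $\Gamma$ of bounded in-degree has a path of strict decay if and only if there is $\zeta\in\Kinf$ with the following property. For all $R,w>0$ there is $n\in\N$ such that, for all $i\in\N$ and $0\le s\le R\one$,
\[
s_i>\zeta(w)\quad\Longrightarrow\quad\Gamma_j(s)+w\le s_j\ \text{ for some }j\in B_i(n).
\]
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:strict} and~\ref{thm:local} to $\Gamma(s)+w\one$. For sufficiency, use the stated property with $2w$ in place of $w$. This gives~\eqref{eq:LSG} with $\delta=w$.
\end{proof}

If $j$ may lie anywhere in the network, the property in Corollary~\ref{cor:local} becomes MBI. So the uniform small-gain condition lacks only a bound on the distance from $i$ to the decreasing component.

\begin{remark}\label{rem:stars}
The degree bound cannot be dropped from the converse in Theorem~\ref{thm:local}. Take disjoint finite stars with unboundedly many leaves. Let $G_j(s,w)=w$ at each leaf $j$, and $G_i(s,w)=\max\{w,\max_{j\in J_i}s_j\}$ at a center $i$ with leaf set $J_i$. Then $G_w^2(R\one)=w\one$, so~\eqref{eq:SG} holds. In a large star, the window $F_i$ of the center misses some leaf $j$. The vector with $s_i=s_j=R>\zeta(w)$ and all other entries zero then violates~\eqref{eq:LSG}.
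\end{remark}

\section{Illustrative Examples}\label{sec:examples}

We give two examples. The first shows that~\eqref{eq:SG} does not follow from the known necessary conditions. The second shows that the horizon cannot be bounded.

\subsection{A tower supported by its input}

An internal gain operator $\Gamma$ is called \emph{UGAS} if $|\Gamma^k(s)|_\infty\le\beta(|s|_\infty,k)$ for some $\beta\in\KL$.

\begin{theorem}\label{thm:tower}
There is a sum-type operator $\Gamma$ on an acyclic graph with in- and out-degrees at most two, whose nonzero gains are $\Kinf$-functions with a common global Lipschitz constant, such that:
\begin{enumerate}
\item[(a)] $\frac65\Gamma$ has the MBI property, with $\zeta(w)=23w$;
\item[(b)] $\frac65\Gamma$ is UGAS;
\item[(c)] neither $\max\{\Gamma(s),w\one\}$ nor $\Gamma(s)+w\one$ satisfies~\eqref{eq:SG}.
\end{enumerate}
In particular, $\Gamma$ has no path of strict decay and does not have the MLIM property. The corresponding networks~\eqref{eq:comparison} are not ISS.
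\end{theorem}

The idea is that floor $n$ of a tower can keep the value $2^n$ only while floor $n-1$ keeps the value $2^{n-1}$. Without input, the tower collapses from the bottom. A unit input at the bottom supports a tower of any height. A second index unrolls time, so that no tall tower is stationary.

\begin{proof}
Let $\lambda:=\frac65$ and
\[
h(y):=\min\{1,\max\{0,4y-3\}\},\qquad g(y):=\frac{y}{32}+\frac{h(y)}2 .
\]
On sequences indexed by $\N_0$, define $T_0(s):=0$ and, for $n\ge1$,
\begin{align}
T_n(s)&:=2^ng(2^{-n}s_n)+2^ng(2^{1-n}s_{n-1})\notag\\
&\phantom{:}=\frac{s_n+2s_{n-1}}{32}+2^{n-1}\big[h(2^{-n}s_n)+h(2^{1-n}s_{n-1})\big].\label{eq:T}
\end{align}
On sequences indexed by $\N_0\times\N_0$, define
\[
\Gamma_{n,0}(s):=0,\qquad\Gamma_{n,m}(s):=T_n\big((s_{j,m-1})_{j\in\N_0}\big),\quad m\ge1 .
\]
The graph is as claimed, and all gains have Lipschitz constant at most $\frac{65}{16}$.

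\smallskip
(a) Let $c=\frac34\,2^N$ with $N\in\Z$, and evaluate~\eqref{eq:T} at $s=c\one$. We have $h(2^{-n}c)=0$ for $n\ge N$. Hence the last term in~\eqref{eq:T} vanishes for $n>N$, and it is at most $2^{N-1}=\frac23c$ for $n\le N$. Therefore
\begin{equation}\label{eq:barrier}
\lambda T(c\one)\le\tfrac65\big(\tfrac3{32}+\tfrac23\big)c\,\one=\tfrac{73}{80}\,c\,\one .
\end{equation}
Let $s\le\lambda\Gamma(s)+w\one$ with $w>0$. Choose $c$ of the above form with $\frac{80}7w\le c<\frac{160}7w$. Then $s_{n,0}\le w\le c$ for all $n$. By~\eqref{eq:barrier} and induction on $m$, we get $s_{n,m}\le\frac{73}{80}c+w\le c$ for all $n$ and $m$. Thus $|s|_\infty\le23w$. The case $w=0$ follows by letting $w\downarrow0$.

\smallskip
(b) Fix $R>0$ and let $s(k):=(\lambda T)^k(R\one)$. By induction on $k$, the entry $(n,m)$ of $(\lambda\Gamma)^k(R\one)$ is at most $s_n(k)$. By~\eqref{eq:barrier} with $R\le c<2R$, we have $s(k)\le2R\one$ for all $k$. In view of Lemma~\ref{lem:KL} and monotonicity, it remains to show that $|s(k)|_\infty\to0$.

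Put $y_n:=2^{-n}s_n$. For $n\ge1$,
\[
y_n(k+1)=\lambda\big[g(y_n(k))+g(y_{n-1}(k))\big].
\]
So $|y(k+1)|_\infty\le\frac3{40}|y(k)|_\infty+\frac65$, and there is $k_1\ge1$ with $|y(k)|_\infty\le2$ for all $k\ge k_1$.

Call $n$ \emph{low} at time $k$ if $y_n(k)\le\frac34$. If $k\ge k_1$, $n\ge1$, and $n$ or $n-1$ is low at time $k$, then
\[
y_n(k+1)\le\tfrac65\big(\tfrac4{32}+\tfrac12\big)=\tfrac34 .
\]
The index $0$ is low at all times $k\ge1$. Hence $0,\dots,l$ are low from time $k_1+l$ on. Every $n$ with $2^n\ge\frac83R$ is always low, since $s_n(k)\le2R$. So from some time on all indices are low. From then on the last term in~\eqref{eq:T} vanishes, and $|s(k+1)|_\infty\le\frac9{80}|s(k)|_\infty$.

\smallskip
(c) It suffices to treat the smaller operator $G(s,w)=\max\{\Gamma(s),w\one\}$. Let $N\in\N$, $R=2^N$ and $w=1$. We claim that the entry $(n,m)$ of $G_w^k(R\one)$ is at least $2^n$ whenever $n\le N$ and $m\ge k$. This is clear for $k=0$. In the induction step, the case $n=0$ follows from $w=1$, and the case $n\ge1$ follows from $2g(1)\ge1$. Hence $|G_w^k(R\one)|_\infty\ge2^N$ for all $k$. As $N$ is arbitrary, \eqref{eq:SG} fails.

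The remaining statements follow from Theorem~\ref{thm:strict} and the proof of Theorem~\ref{thm:nec}(ii).
\end{proof}

The operator $\frac65\Gamma$ is the enlargement $(\id+\rho)\circ\Gamma$ with $\rho=\frac15\id$. The max-form of MBI used in~\cite{Kaw} follows from MBI, because a maximum is bounded by a sum. So $\Gamma$ satisfies both necessary conditions of~\cite{Kaw}, and with them both uniform no-joint-increase conditions. This gives the negative answer announced in the introduction.

\subsection{A slowly damped rotation}

Let $Q$ be the rotation of $\R^2$ by one radian, and let $\|\cdot\|$ be the Euclidean norm. Consider the network of scalar subsystems in which each pair $z=(x_{2j-1},x_{2j})$, with input $\mu=(u_{2j-1},u_{2j})$, obeys
\begin{equation}\label{eq:rotation}
z^+=\frac{Qz}{1+\|z\|^2}+\mu .
\end{equation}
The right-hand side is smooth and globally Lipschitz. We take $\A=\{0\}$.

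\begin{theorem}\label{thm:rotation}
The network~\eqref{eq:rotation} is ISS. However, Assumption~\ref{ass:W} and~\eqref{eq:SG} cannot hold together with a bounded horizon, for any choice of the functions $W_i$ and of the gain operator $G$.
\end{theorem}

\begin{proof}
We have $\|z^+\|-\|z\|\le-\|z\|^3/(1+\|z\|^2)+\|\mu\|$, and $r\mapsto r^3/(1+r^2)$ belongs to $\Kinf$. So the norm is an ISS Lyapunov function for~\eqref{eq:rotation}, and each pair is ISS by~\cite[Lemma~3.5]{JW}. All pairs obey the same estimate, so the network is ISS.

Suppose that Assumption~\ref{ass:W} and~\eqref{eq:SG} hold with a horizon bounded by $\ol M\in\N$. Condition~\eqref{eq:SG} implies~\eqref{eq:sub}, since $s\le G_w(s)$ gives $s\le G_w^k(s)$ for all $k$. Let $p^w$ be as in Lemma~\ref{lem:tarski}. For $i=1,2$ put
\[
P_i:=\{a\in\R:W_i(a)\le p_i^w\},\qquad m_i:=\sup_{a\in P_i}|a|,\qquad D:=(m_1^2+m_2^2)^{1/2}.
\]
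By~\eqref{eq:sandwich}, $D>0$, and $D\to0$ as $w\to0$.

Let $w$ be so small that $D<1$. Choose $z^0\in P_1\times P_2$ with $\|z^0\|\ge(1-D^2)D$. Start the first pair at $z^0$ and all other pairs at zero, and let $u=0$. Denote by $z^0,\dots,z^4$ the states of the first pair at the sampling times $t_0<\dots<t_4\le4\ol M$. By~\eqref{eq:step} and $G(p^w,0)\le p^w$, all five states lie in $P_1\times P_2$. Each time step multiplies the norm by a factor in $[1-D^2,1]$. Hence
\[
(1-D^2)^{4\ol M+1}D\le\|z^l\|\le D,\qquad l=0,\dots,4 .
\]

Every $z\in P_1\times P_2$ satisfies $(m_i-|z_i|)^2\le m_i^2-z_i^2$. So it lies within distance $(D^2-\|z\|^2)^{1/2}$ of one of the four points $(\pm m_1,\pm m_2)$. Two of our five states, say $z$ and the later state $z'$, are assigned to the same point. Thus $\|z'-z\|=o(D)$ as $w\to0$.

On the other hand, $z'=cQ^nz$ with $1\le n\le4\ol M$, where $c\to1$ and $\|z\|/D\to1$. Therefore
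\[
\|z'-z\|\ge\Big(\min_{1\le n\le4\ol M}2|\sin(n/2)|-o(1)\Big)D .
\]
The minimum is positive because $\pi$ is irrational. This is a contradiction for small $w$.
\end{proof}

The proof uses only the first pair. So the obstruction is already present in a network of two scalar subsystems.

\section{Conclusions and outlook}

A discrete-time infinite network is ISS if and only if its subsystems admit finite-step estimates whose gain operator satisfies~\eqref{eq:SG}. The gain condition cannot be weakened, and the horizon cannot be bounded. For additive inputs, \eqref{eq:SG} is equivalent to the monotone limit property and to the existence of a path of strict decay. It is strictly stronger than UGAS combined with the uniform small-gain condition.

Two questions remain open. For unbounded in-degree our one-step test is sufficient but not necessary (Remark~\ref{rem:stars}), and we do not have an exact local test. Also, Theorem~\ref{thm:rotation} concerns functions $W_i$ of the state of one subsystem. We do not know whether a bounded horizon suffices for every ISS network if each $W_i$ may depend on the states in a neighborhood of bounded radius.

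\end{document}
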